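\documentclass[11pt]{article}
\usepackage{fullpage,times}
\usepackage{amsmath,amssymb,amsthm,mdframed}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bits}{\{0,1\}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A Short Proof of the Characterization of Direct Product Testing\\ via Coboundary Expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A direct product test reads two entries of a table indexed by the $k$-faces of a simplicial complex and compares them on a common subface. Bafna and Minzer characterized the local spectral expanders on which this test has small soundness, in terms of a property called weak Unique-Games coboundary expansion.

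We give a short, self-contained proof of both directions of their theorem. Earlier proofs of soundness start from a direct product theorem for the complete complex, list decode inside large faces, and then reconcile the resulting lists. Our proof has none of these steps. The list of a small face consists of the most popular answers that the table gives on it, and the lists are consistent by a monotonicity property and the pigeonhole principle. Spectral expansion enters through a single variance inequality. The same argument covers subexponential coboundary parameters and tests with linear intersection size. It also shows that a table accepted with probability $\delta$ is close to a global function on an $\Omega(\delta)$ fraction of the faces.
\end{abstract}

\section{Introduction}
The direct product encoding of $f\colon[n]\to\bits$ is the table of its restrictions $f|_A$, where $A$ ranges over a fixed family of $k$-sets. Given an arbitrary table $F$, one would like to tell from two of its entries whether it resembles such an encoding. This problem arose in the study of PCPs~\cite{GS00,DR06}. When the family consists of all $k$-sets, it is well understood both for acceptance probability close to $1$~\cite{DS14} and for small acceptance probability~\cite{DG08,IKW12}. These cases are called the $99\%$ regime and the $1\%$ regime.

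\subsection{Direct Product Testing on High Dimensional Expanders}
Sparser families come from simplicial complexes. Following~\cite{BM24}, we write $X(i)$ for the faces of a complex $X$ that have $i$ vertices, and call $X$ $d$-dimensional if all of its maximal faces lie in $X(d)$. A distribution $\mu_d$ on $X(d)$, such as the uniform one, induces a distribution $\mu_i$ on $X(i)$ by passing to a uniform $i$-subset.

For a face $I$ with $|I|\le d-2$, the link graph of $I$ is the weighted graph whose random edge is a uniform pair of vertices in $D\setminus I$, where $D\sim\mu_d$ is conditioned to contain $I$. We call $X$ a \emph{$\gamma$-local spectral expander} if the random walk on every link graph has second eigenvalue at most $\gamma$. This is the one-sided notion, so our results apply to two-sided expanders as well.

A \emph{table} assigns a string $F[A]\in\bits^A$ to each $A\in X(k)$. We write $\Delta$ for fractional Hamming distance.

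\begin{mdframed}
\textbf{The $(k,s)$ direct product test} (with $s$ rounded down if necessary).
\begin{enumerate}
\item Draw $D\sim\mu_d$ and a uniform $s$-subset $I$ of $D$.
\item Draw independent uniform $k$-sets $A,A'$ with $I\subseteq A,A'\subseteq D$.
\item Accept if $F[A]|_I=F[A']|_I$.
\end{enumerate}
\end{mdframed}

Dinur and Kaufman~\cite{DK17} proved that spectral expansion suffices in the $99\%$ regime. Bafna and Minzer~\cite{BM24}, and independently Dikstein and Dinur~\cite{DD24}, found that the $1\%$ regime also calls for a form of coboundary expansion. Their theorems underlie the subsequent constructions of sparse testers and the resulting short PCPs~\cite{BLM24,DDL24,BMVY25,OS25,HR26,DOV26}.

\subsection{Unique-Games Coboundary Expansion}
Fix a level $t\le d/3$. An \emph{edge} $(u,v)$ is an ordered pair of disjoint $t$-faces whose union is a face, and a \emph{triangle} $(u,v,w)$ is an ordered triple of this kind. A random edge or triangle is a uniform splitting of a face drawn from $\mu_{2t}$ or $\mu_{3t}$. A Unique-Games (UG) instance with $m$ labels puts a permutation $\pi(u,v)\in\Sym(m)$ on each edge, with $\pi(v,u)=\pi(u,v)^{-1}$. We say that label $i$ of $v$ is \emph{matched} with label $\pi(u,v)(i)$ of $u$.

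\begin{definition}[\cite{BM24}]\label{def:strong}
Suppose that each $u\in X(t)$ has a list $L(u)=(L_1(u),\ldots,L_m(u))$ of distinct strings in $\bits^u$, and each $T\in X(3t)$ has a set $L'(T)$ of $m$ strings in $\bits^T$. A triangle $(u,v,w)$ with union $T$ is \emph{consistent} if
\[
L'(T)=\big\{L_i(u)\circ L_{\pi(v,u)(i)}(v)\circ L_{\pi(w,u)(i)}(w)\ :\ i\in[m]\big\},
\]
where $\circ$ combines assignments on disjoint sets. The instance $\pi$ is \emph{$(1-\xi)$-strongly triangle consistent} if, for some such $L$ and $L'$, a random triangle is consistent with probability at least $1-\xi$.
\end{definition}

We have spelled out two conventions that are implicit in~\cite{BM24}: the order of $L'(T)$ is ignored, and lists have no repeated entries. Without the second one, constant lists would make every $\pi$ consistent.

\begin{definition}[\cite{BM24}]\label{def:cob}
The complex $X$ is a \emph{weak $(m,r,\xi,c)$ UG coboundary expander} if for every $t\le r$ and every $(1-\xi)$-strongly triangle consistent instance $\pi$ on level $t$ with $m$ labels, some $g\colon X(t)\to\Sym(m)$ satisfies
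\[
\Pr_{(u,v)}\big[\pi(u,v)=g(u)g(v)^{-1}\big]\ge 1-c.
\]
\end{definition}
Decreasing $r$ or $\xi$ only weakens this property.

\subsection{Main Results}
\emph{Throughout the paper, $X$ is a $d$-dimensional $\gamma$-local spectral expander with $\gamma=1/(20d)$.} None of the constants below depends on $X$ or $d$. Our contribution is a new proof of the following theorem. It is Theorem~1.9 of~\cite{BM24}, in the formal version given by Theorems~3.1 and~4.1 there.

\begin{theorem}\label{thm:main}\mbox{}
\begin{enumerate}
\item \textbf{Necessity.} Let $c,\eta\in(0,1)$ and $m,r\in\mathbb N$. Let $k\le d$ be sufficiently large, and let $\xi\le k^{-6r}$. If $X$ is not a weak $(m,r,\xi,c)$ UG coboundary expander, then some table $F$ passes the $(k,\sqrt k)$ test with probability at least $(1-2\sqrt\xi)/m$, while every $f\colon X(1)\to\bits$ has
\[
\Pr_{A\sim\mu_k}\Big[\Delta(F[A],f|_A)\le \frac{c}{32m^2r}\Big]\le\eta .
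\]
\item \textbf{Sufficiency.} Let $\eps,\delta,\xi\in(0,1)$, $m=\lceil 8/\delta\rceil$ and $c=10^{-4}$. There is $r$ such that the following holds for all sufficiently large $k$ and all $d\ge5k/\delta$. If $X$ is a weak $(m,r,\xi,c)$ UG coboundary expander and $F$ passes the $(k,\sqrt k)$ test with probability at least $\delta$, then some $f\colon X(1)\to\bits$ has
\[
\Pr_{A\sim\mu_k}\big[\Delta(F[A],f|_A)\le\eps\big]\ge\delta/36 .
\]
\end{enumerate}
\end{theorem}

Bafna and Minzer also give two refinements of sufficiency (their Theorems~B.1 and~1.11), each by a further argument. Here both are parameter choices in the same proof.

\begin{theorem}\label{thm:refined}
Let $\delta\in(0,1)$, $m=\lceil 8/\delta\rceil$ and $c=10^{-4}$.
\begin{enumerate}
\item \textbf{Subexponential parameters.} Fix $r_0\in\mathbb N$ and a function $\xi(t)=\exp(-o(t))$. Theorem~\ref{thm:main}(2) remains true if its coboundary hypothesis is replaced by the following: $X$ is a weak $(m,t,\xi(t),c)$ UG coboundary expander for each $r_0\le t\le r$.\footnote{This is how the hypothesis ``$(m,r,\exp(-o(r)),c)$'' is used in~\cite[Lemma~B.3]{BM24}. There, as here, the level at which it is invoked depends on $F$.}
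\item \textbf{Linear intersection.} For every $\xi\in(0,1)$ there are $\rho,H>0$ such that the following holds whenever $d\ge5k/\delta$. If $X$ is a weak $(m,\rho k,\xi,c)$ UG coboundary expander and $F$ passes the $(k,\rho k)$ test with probability at least $\delta$, then some $f\colon X(1)\to\bits$ has
\[
\Pr_{A\sim\mu_k}\big[\Delta(F[A],f|_A)\le H/k\big]\ge\delta/36 .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
In Theorem~\ref{thm:main}(2), for $\xi\le c$, both $r$ and the threshold for $k$ are at most $\eps^{-2}(\delta\xi)^{-O(1/\delta)}$. For comparison, with $\eps=\delta$ and $\xi=\mathrm{poly}(\delta)$, the proof in~\cite{BM24} has $r=\exp(\mathrm{poly}(1/\delta))$, $m=O(\delta^{-12})$ and $d\ge\mathrm{poly}(k)\exp(\mathrm{poly}(1/\delta))$, and it gives agreement $\Omega(\delta^{12})$.
\end{remark}

\subsection{Proof Overview}
\subsubsection{Necessity}
As in~\cite{BM24}, the lists of an unsolvable instance lift to lists of size $m$ on almost all $k$-faces. \emph{Every} table chosen from these lists passes with probability about $1/m$ or more. Since the instance is unsolvable, fewer than $m$ essentially different global functions are compatible with it. On each $k$-face we choose an entry that avoids all of them. This replaces the preprocessing stage of~\cite{BM24}, and the instance is never modified.

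\subsubsection{Sufficiency}
We keep the outer plan of~\cite{BM24,DD24}, which builds on~\cite{DM22,GK23}. One finds consistent lists on small faces, uses coboundary expansion to select an entry from each list, and glues the selected entries. Most of the earlier work goes into finding the lists, and that is where our proof differs.

\paragraph{Reading the lists off the table.}
For a small face $S$, let $P_S$ be the distribution of $F[A]|_S$ for a random $A\supseteq S$. If the test passes with probability $\delta$, then $P_S$ often has an atom of mass $\Omega(\delta)$. Round the largest mass down to a value $\theta$ on a dyadic scale, and let $L(S)$ be the set of atoms of mass at least $\theta$.

\paragraph{Monotonicity.}
For $S\subset S'$, spectral expansion makes $P_S$ almost exactly a marginal of $P_{S'}$. Restriction can only increase masses, and if it merges two entries of $L(S')$ then $\theta$ at least doubles. So the pair $(\theta,|L|)$, which we call the type, can only increase lexicographically under restriction. If the type stays the same, then restriction is a bijection between the lists.

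\paragraph{Pigeonhole.}
There are only $O(1/\delta)$ types. Hence there is a long range of levels on which nearly all faces have the same type. In this range the lists form a strongly triangle consistent instance.

\subsubsection{Comparison with earlier proofs}
The proof in~\cite{BM24} applies the direct product theorem of~\cite{DG08,IKW12} inside each $d$-face, and list decodes there by repeatedly re-randomizing the table. It compares the lists of different faces through the sampling theorem for dense CSPs~\cite{AFKK02}, projects them to a low level by majority vote, and finishes with the theorem of~\cite{DK17}. For linear intersections it needs an additional direct product theorem for the complete complex. The proof in~\cite{DD24} also starts from the complete complex and then reconciles lists. (It additionally treats complexes with nontrivial covers, which we do not.) These are the only approaches we know of. The proof below imports none of these results.

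Several of our ingredients are borrowed. Popular restrictions are a standard object in direct product testing~\cite{DG08,IKW12,DS14}, and the collision probability of $P_S$ is central to the recent work of Kaufman and Pham~\cite{KP26} on the $99\%$ regime. Pigeonholing over scales is familiar from strong regularity lemmas~\cite{AFKS00}, and~\cite{BM24} applies it to distances between decoded functions. The coupling in Claim~\ref{claim:plateau} is the one behind the threshold theorem of Bollob\'as and Thomason~\cite{BT87}. Lemmas~\ref{lem:var} and~\ref{lem:glue} are known statements, whose short proofs we include. To our knowledge, the construction of consistent lists from the monotone type of $P_S$ is new.

\section{Preliminaries}
\paragraph{Notation.}
Draw $D\sim\mu_d$, order its vertices uniformly at random, and let $S_j$ be the set of the first $j$ vertices. Then $S_j\sim\mu_j$, and $S_0\subset S_1\subset\cdots\subset S_d$ is a Markov chain. We write $\mu(\cA)$ for the measure of a set $\cA$ of faces of a common size.

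\subsection{The Variance Inequality}
The next lemma is the standard bound on high order random walks~\cite{KO20,AL20}. The proof follows~\cite{CLV21,GM20,JPV21}.

\begin{lemma}\label{lem:var}
Let $0\le i\le j\le\ell\le d$ with $\ell\ge1$, and condition on any value of $S_i$. For all real functions $g$ on $X(\ell)$ and $h$ on $X(j)$,
\[
\Var\big(\E[g(S_\ell)\mid S_j]\big)\le1.2\,\frac j\ell\,\Var\big(g(S_\ell)\big),
\qquad
\Var\big(\E[h(S_j)\mid S_\ell]\big)\le1.2\,\frac j\ell\,\Var\big(h(S_j)\big).
\]
\end{lemma}
\begin{proof}
The two averaging operators are adjoint and preserve means, so it is enough to prove the first inequality. We may assume $i<j$. Consider the martingale $g_n=\E[g(S_\ell)\mid S_n]$, and put $V_n=\E[(g_n-g_{n-1})^2]$ for $i<n\le\ell$.

Let $i<n<\ell$ and fix $S_{n-1}$. The next two vertices $p,p'$ form a random edge of its link graph, and $G=g_{n+1}-g_{n-1}$ is a symmetric function of $(p,p')$ with mean zero. Let $H(p)=\E[G\mid p]=g_n-g_{n-1}$. By symmetry, Cauchy--Schwarz and the eigenvalue bound,
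\[
\E[H^2]=\E\Big[G\cdot\frac{H(p)+H(p')}2\Big]\le\Big(\E[G^2]\cdot\frac{1+\gamma}2\,\E[H^2]\Big)^{1/2}.
\]
Thus $\E[H^2]\le\frac{1+\gamma}2\E[G^2]$. Averaging over $S_{n-1}$ gives $V_n\le\frac{1+\gamma}2(V_n+V_{n+1})$, that is, $V_n\le\frac{1+\gamma}{1-\gamma}V_{n+1}$. Since $(\frac{1+\gamma}{1-\gamma})^d\le1.2$, we get $V_n\le1.2V_{n'}$ whenever $n\le n'$. So the average of $V_{i+1},\ldots,V_j$ is at most $1.2$ times the average of $V_{i+1},\ldots,V_\ell$. The two sums are the variances in the statement, and $\frac{j-i}{\ell-i}\le\frac j\ell$.
\end{proof}

\subsection{Sampling and Contraction}
\begin{corollary}\label{cor:sample}
Let $j\le\ell$, let $h\colon X(j)\to[0,1]$, and let $\cA\subseteq X(\ell)$ have positive measure. Then
\[
\big|\E[h(S_j)\mid S_\ell\in\cA]-\E[h(S_j)]\big|\le\sqrt{\frac{j}{3\ell\,\mu(\cA)}} .
\]
\end{corollary}
\begin{proof}
By Cauchy--Schwarz, the square of the left side is at most $\Var(\E[h(S_j)\mid S_\ell])/\mu(\cA)$. Apply Lemma~\ref{lem:var} and $\Var(h)\le1/4$.
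\end{proof}

\begin{corollary}\label{cor:half}
If $h(S_t)$ is nonzero with probability at most $1/2$, then
$\E\big[\E[h(S_t)\mid S_{2t}]^2\big]\le0.8\,\E[h(S_t)^2]$.
The same statement holds conditioned on any value of $S_1$.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:var} the left side is at most $\E[h]^2+0.6\Var(h)=0.6\,\E[h^2]+0.4\,\E[h]^2$. Cauchy--Schwarz gives $\E[h]^2\le\frac12\E[h^2]$.
\end{proof}

\section{Necessity of UG Coboundary Expansion}\label{sec:nec}
Theorem~\ref{thm:main}(1) is the case $s=\lfloor\sqrt k\rfloor$ of the following statement.

\begin{theorem}\label{thm:nec}
Let $c,\eta\in(0,1)$, $m,r\in\mathbb N$ and $\alpha=c/(8m^2)$. Suppose that $k\ge6r^2/(\eta\alpha^2)$, $3r\le s\le k\le d$ and $\xi\le k^{-6r}$. If $X$ is not a weak $(m,r,\xi,c)$ UG coboundary expander, then some table $F$ passes the $(k,s)$ test with probability at least $(1-2\sqrt\xi)/m$, while every $f\colon X(1)\to\bits$ has
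\[
\Pr_{A\sim\mu_k}\big[\Delta(F[A],f|_A)\le\alpha/(4r)\big]\le\eta .
\]
\end{theorem}

Fix $t\le r$ and $\pi,L,L'$ that violate Definition~\ref{def:cob}. An assignment \emph{fits} an edge $(u,v)$ if its restrictions to $u$ and $v$ are entries of $L(u)$ and $L(v)$ with matched labels.

\subsection{Lists on Large Faces}
Call a face $S$ with $|S|\ge3t$ \emph{clean} if every triangle inside it is consistent. By a union bound, $A\sim\mu_k$ is clean except with probability $k^{3t}\xi\le\sqrt\xi$. For clean $S$, define
\[
Z(S)=\big\{z\in\bits^S\ :\ z|_T\in L'(T)\text{ for every $3t$-set }T\subseteq S\big\}.
\]
By consistency, each $z\in Z(S)$ fits all edges inside $S$.

\begin{claim}\label{claim:lift}
If $S$ is clean and $u\subseteq S$ is a $t$-set, then restriction is a bijection $Z(S)\to L(u)$.
\end{claim}
\begin{proof}
Below, $T$ ranges over the $3t$-subsets of $S$. By consistency, if $T\supseteq u$ then each $x\in L(u)$ has exactly one extension in $L'(T)$. On each $t$-set $v\subseteq T\setminus u$, this extension equals the entry $x^v\in L(v)$ matched with $x$.

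Say that $z\in\bits^S$ is \emph{anchored} at $u$ if $z|_T\in L'(T)$ for all $T\supseteq u$. Any two $t$-sets $v,v'\subseteq S\setminus u$ lie in a common $T\supseteq u$, so $x^v$ and $x^{v'}$ agree on $v\cap v'$. Hence $x$ and the strings $x^v$ glue together, and the result is the unique extension of $x$ anchored at $u$.

It remains to show that a string $z$ anchored at $u$ is anchored at every $t$-set. Let $v$ be disjoint from $u$, and let $z'$ be the extension of $z|_v$ anchored at $v$. On each $T\supseteq u\cup v$, both $z$ and $z'$ give the unique element of $L'(T)$ that extends $z|_v$. These sets $T$ cover $S$, so $z=z'$ is anchored at $v$. Any two $t$-subsets of $S$ are disjoint from a common third one, which finishes the proof.
\end{proof}

\subsection{There Are Few Global Solutions}
Call $f\colon X(1)\to\bits$ a \emph{solution} if it fits a random edge with probability at least $1-\alpha$. The \emph{overlap} of $f$ and $f'$ is $\Pr_{u\sim\mu_t}[f|_u=f'|_u]$.

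\begin{claim}\label{claim:dich}
The overlap of two solutions is either at most $6\alpha$ or at least $1-6\alpha$.
\end{claim}
\begin{proof}
Let $\cU=\{u\in X(t):f|_u=f'|_u\}$ and $\omega=\mu(\cU)$. An edge fitted by both solutions has both ends in $\cU$ or neither. Draw $A\sim\mu_k$ and two independent $t$-subsets $u,v$ of $A$. They intersect with probability at most $t^2/k\le\alpha/2$, and otherwise they form a random edge. Writing $\omega_A$ for the fraction of $t$-subsets of $A$ that lie in $\cU$, Lemma~\ref{lem:var} gives
\[
\tfrac52\alpha\ge\Pr[u\in\cU,\ v\notin\cU]=\E[\omega_A(1-\omega_A)]=\omega(1-\omega)-\Var(\omega_A)\ge\tfrac56\,\omega(1-\omega).
\]
Therefore $\min(\omega,1-\omega)\le2\omega(1-\omega)\le6\alpha$.
\end{proof}

Let $f_1,\ldots,f_n$ be a maximal, possibly empty, family of solutions whose pairwise overlaps are at most $6\alpha$.

\begin{claim}\label{claim:few}
We have $n<m$.
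\end{claim}
\begin{proof}
Suppose that $n\ge m$. Except with probability $m\alpha+\binom m2 6\alpha\le c$, a random edge $(u,v)$ is fitted by all of $f_1,\ldots,f_m$, and their restrictions to $u$ are distinct. These restrictions then enumerate $L(u)$, and the restrictions to $v$ enumerate $L(v)$. Let $g(u)(i)$ be the label of $f_i|_u$ whenever this defines a permutation, and let $g(u)$ be arbitrary otherwise. On the edges above, $g(u)=\pi(u,v)g(v)$. This contradicts the choice of $\pi$.
\end{proof}

\subsection{The Table and Its Analysis}
\begin{proof}[Proof of Theorem~\ref{thm:nec}]
Call an assignment \emph{new} on $u$ if its restriction to $u$ is none of $f_1|_u,\ldots,f_n|_u$. Let $A\in X(k)$ be clean. By Claims~\ref{claim:lift} and~\ref{claim:few}, on each $t$-subset of $A$ at least one of the $m$ elements of $Z(A)$ is new. We may therefore choose $F[A]\in Z(A)$ that is new on at least a $1/m$ fraction of these subsets. On the remaining faces, $F$ is arbitrary.

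\paragraph{The test passes.}
Given $(I,D)$, let $\nu$ be the probability that $A$ is clean. If $A$ is clean then so is $I$, and $F[A]|_I$ lies in the $m$-element set $Z(I)$. By Cauchy--Schwarz, the test accepts with probability at least $\E[\nu^2]/m\ge(1-\sqrt\xi)^2/m$.

\paragraph{No global function explains $F$.}
Suppose that $f$ violates the conclusion, and let $\cA$ be the set of clean $A$ with $\Delta(F[A],f|_A)\le\alpha/(4r)$. Then $\mu(\cA)\ge\eta-\sqrt\xi\ge\eta/2$. For $A\in\cA$, the strings $f|_A$ and $F[A]$ coincide on a random $2t$-subset with probability at least $1-\alpha/2$. So inside $A$, the function $f$ fits at least a $1-\alpha/2$ fraction of the edges, and it is new on at least a $1/m-\alpha/2$ fraction of the $t$-sets.

By Corollary~\ref{cor:sample}, dropping the condition $A\in\cA$ changes each of these averages by at most $\sqrt{4t/(3\eta k)}\le\alpha/2$. Thus $f$ is a solution, and it is new with probability at least $1/m-\alpha>6\alpha$. By Claim~\ref{claim:dich}, its overlap with each $f_i$ is at most $6\alpha$. This contradicts maximality.
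\end{proof}

\section{Sufficiency of UG Coboundary Expansion}\label{sec:suf}
From now on $\delta\in(0,1)$, $m=\lceil8/\delta\rceil$ and $c=10^{-4}$. All three soundness statements follow from the next theorem. The reader may think of the levels in it as growing very quickly, with $k$ much larger than all of them, so that each term in~\eqref{eq:xi} is tiny.

\begin{theorem}\label{thm:suf}
Let $a_0<t_0<a_1<t_1<\cdots<t_{2m-1}<a_{2m}=K$ be positive integers with $a_i$ dividing $t_i$. Suppose that $K\le s\le\delta k/5$ and $k\le\delta d/5$. For $0\le i<2m$, put
\begin{equation}\label{eq:xi}
\xi_i=4m^2\,2^{-t_i/a_i}+12\sqrt{\frac{mt_i}{a_{i+1}}}+8\Big(\frac{mK}{a_0}\Big)^3\frac Kk .
\end{equation}
Assume for each $i$ that $\xi_i\le c$ and that $X$ is a weak $(m,t_i,\xi_i,c)$ UG coboundary expander. If $F$ passes the $(k,s)$ test with probability at least $\delta$, then some $f\colon X(1)\to\bits$ has
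\[
\Pr_{A\sim\mu_k}\Big[\Delta(F[A],f|_A)\le\frac{\ln(5m)}{a_0}\Big]\ge\frac1{4m}\ge\frac\delta{36}.
\]
\end{theorem}

\subsection{Structure of the Proof}
For a face $S$ with $|S|\le k$, define a distribution on $\bits^S$ by
\[
P_S(x)=\Pr_{A\sim\mu_k}\big[F[A]|_S=x\ \big|\ A\supseteq S\big].
\]
Given lists $L(S)\subseteq\bits^S$ and an integer $n$, call a triangle $(u,v,w)$ \emph{good} if the six faces
\[
u,\quad v,\quad w,\quad u\cup v,\quad u\cup w,\quad u\cup v\cup w
\]
all have lists of size $n$, and restriction is a bijection between the lists along every inclusion among them. We split the proof into two lemmas, both in the setting of Theorem~\ref{thm:suf}. Only the second one uses coboundary expansion.

\begin{lemma}\label{lem:lists}
There are a level $t=t_i$, an integer $1\le n\le m$ and lists $L(S)$ with the following properties.
\begin{enumerate}
\item \textbf{Popularity:} every $x\in L(S)$ has $P_S(x)\ge1/m$.
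\item \textbf{Consistency:} a random triangle on level $t$ fails to be good with probability at most $\xi_i-3m^22^{-t}$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:global}
For such lists, some $f\colon X(1)\to\bits$ has $\Pr_{u\sim\mu_t}[f|_u\in L(u)]\ge1/2-c$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:suf}]
Take $f$ from Lemma~\ref{lem:global}. Draw $A\sim\mu_k$ and a uniform $t$-subset $u$ of $A$. By popularity,
\[
\Pr\big[F[A]|_u=f|_u\big]=\E\big[P_u(f|_u)\big]\ge\frac{1/2-c}m\ge\frac1{4m}+\frac1{5m}.
\]
Given $A$, the probability on the left is at most $(1-\Delta(F[A],f|_A))^t$. Since $t\ge a_0$, this is at most $1/(5m)$ when $\Delta(F[A],f|_A)>\ln(5m)/a_0$. The other faces $A$ therefore have measure at least $1/(4m)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:lists}: From the Test to Consistent Lists}
\subsubsection{The marginals of the table}
For $S\subseteq S'$, let $P_{S'}|_S$ be the marginal of $P_{S'}$ on $\bits^S$. We write $\|P\|_2^2=\sum_xP(x)^2$.

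\begin{claim}\label{claim:marg}\mbox{}
\begin{enumerate}
\item For $i\le j\le k$, we have $\E\big[\|P_{S_j}|_{S_i}-P_{S_i}\|_2^2\big]\le1.2\,j/k$.
\item For $j\le s$, with probability at least $2/m$ we have $\max_xP_{S_j}(x)\ge2/m$.
\end{enumerate}
\end{claim}
\begin{proof}
Condition on $S_i=S$, and let $Y_x$ be the indicator of $F[S_k]|_S=x$. It has mean $P_S(x)$, so $\sum_x\Var(Y_x)\le1$. Also $\E[Y_x\mid S_j]=P_{S_j}|_S(x)$. The first item follows by summing Lemma~\ref{lem:var} over $x$.

Now take $i=s$. Given $I=S$, the test accepts with probability $\sum_x\E\big[\E[Y_x\mid S_d]^2\big]$. By Lemma~\ref{lem:var} this is at most $\|P_S\|_2^2+1.2k/d$. Taking a marginal cannot decrease $\|\cdot\|_2$, and $P_{S_s}|_{S_j}$ has conditional mean $P_{S_j}$ given $S_j$. So by the first item,
\[
\delta-1.2\,\frac kd\le\E\big[\|P_{S_s}\|_2^2\big]\le\E\big[\|P_{S_s}|_{S_j}\|_2^2\big]\le\E\big[\|P_{S_j}\|_2^2\big]+1.2\,\frac sk .
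\]
Hence $\E[\max_xP_{S_j}(x)]\ge\E[\|P_{S_j}\|_2^2]\ge\delta/2\ge4/m$, which implies the second item.
\end{proof}

\subsubsection{Lists and types}
The marginals are only approximately compatible. To absorb the error, we let the popularity threshold grow slightly with the size of the face. Put $\kappa=1/(mK)$. For $|S|\le K$, call $x\in\bits^S$ \emph{$\theta$-heavy} if
\[
P_S(x)\ge\theta+\kappa|S| .
\]

\begin{definition}
Let $\theta(S)$ be the largest $\theta\in\{1/m,2/m,4/m,\ldots\}$ for which $S$ has a $\theta$-heavy string, and let $L(S)$ be the set of $\theta(S)$-heavy strings. If there is no such $\theta$, set $\theta(S)=0$ and $L(S)=\emptyset$. The \emph{type} of $S$ is $\tau(S)=(\theta(S),|L(S)|)$. Types are ordered lexicographically.
\end{definition}

Popularity holds by definition. A nonempty list has size at most $1/\theta(S)\le m$, so the number of nonzero types is at most $m+m/2+m/4+\cdots=2m$. Since $\kappa|S|\le1/m$, Claim~\ref{claim:marg}(2) shows that on each level up to $K$ the type is nonzero with probability at least $2/m$.

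Call a pair $S\subset S'$ \emph{stable} if $P_{S'}|_S(x)\le P_S(x)+\kappa|S'\setminus S|$ for all $x$. By Claim~\ref{claim:marg}(1) and Markov's inequality, whenever $i+a_0\le j\le K$,
\begin{equation}\label{eq:zeta}
\Pr\big[S_i\subset S_j\text{ is not stable}\big]\le\zeta:=1.2\Big(\frac{mK}{a_0}\Big)^2\frac Kk .
\end{equation}

\begin{claim}\label{claim:mono}
If $S\subset S'$ is stable, then $\tau(S)\ge\tau(S')$. If moreover $\tau(S)=\tau(S')$, then restriction is a bijection $L(S')\to L(S)$.
\end{claim}
\begin{proof}
We may assume that $\theta=\theta(S')>0$. If $x\in\bits^S$ has $N\ge1$ extensions in $L(S')$, then
\[
P_S(x)\ge N(\theta+\kappa|S'|)-\kappa|S'\setminus S|\ge N\theta+\kappa|S| ,
\]
so $x$ is $N\theta$-heavy. In particular $\theta(S)\ge\theta$. If $\theta(S)>\theta$, then $\tau(S)>\tau(S')$. If $\theta(S)=\theta$, then no string on $S$ is $2\theta$-heavy, so restriction maps $L(S')$ injectively into $L(S)$. Both assertions follow.
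\end{proof}

\subsubsection{Finding levels on which the type is constant}
For $0\le i\le2m$, let $\tau_i$ be the largest type with $\Pr[\tau(S_{a_i})\ge\tau_i]\ge1/m$. These $2m+1$ types are nonzero, so two of them coincide, say $\tau_i=\tau_j=\tau^*$ with $i<j$. Fix
\[
a=a_i,\qquad t=t_i,\qquad b=a_j\ge a_{i+1},\qquad q=t/a\ge2 .
\]
By the choice of $\tau^*$,
\begin{equation}\label{eq:ends}
\Pr[\tau(S_a)>\tau^*]<1/m\le1/8\qquad\text{and}\qquad\Pr[\tau(S_b)\ge\tau^*]\ge1/m .
\end{equation}
The assumption $\xi_i\le c$ gives $b\ge mt$. So the levels $a,t,2t,3t,b$ are at least $a_0$ apart, and~\eqref{eq:zeta} applies to any two of them.

\begin{claim}\label{claim:plateau}
For $\ell\in\{t,2t,3t\}$, we have $\Pr[\tau(S_\ell)\ne\tau^*]\le2^{-q}+2\sqrt{mt/b}+(m+q)\zeta$.
\end{claim}
\begin{proof}
\emph{The type is rarely smaller.} Let $\cA$ be the set of $b$-faces of type at least $\tau^*$, so that $\mu(\cA)\ge1/m$. If $S_b\in\cA$ and $\tau(S_\ell)<\tau^*$, then $S_\ell\subset S_b$ is not stable, by Claim~\ref{claim:mono}. Thus $\Pr[\tau(S_\ell)<\tau^*\mid S_b\in\cA]\le m\zeta$, and Corollary~\ref{cor:sample} gives
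\[
\Pr[\tau(S_\ell)<\tau^*]\le m\zeta+\sqrt{mt/b}.
\]

\emph{The type is rarely larger.} Let $\cB$ be the set of $b$-faces in which more than half of the $a$-subsets have type above $\tau^*$. Conditioning on $S_b\in\cB$ raises the first probability in~\eqref{eq:ends} by at least $3/8$. So Corollary~\ref{cor:sample} gives $\mu(\cB)\le3a/b\le\sqrt{mt/b}$.

Draw $B\sim\mu_b$ and independent uniform $a$-subsets $U_1,\ldots,U_q$ of $B$. Their union has at most $qa\le\ell$ vertices, so we may draw a uniform $\ell$-set $W\subseteq B$ containing it. By symmetry under permutations of $B$, each of the pairs $(U_1,W),\ldots,(U_q,W)$ is distributed as $(S_a,S_\ell)$. If all of these pairs are stable and $\tau(W)>\tau^*$, then all of $U_1,\ldots,U_q$ have type above $\tau^*$. For $B\notin\cB$, the last event has probability at most $2^{-q}$. Therefore
\[
\Pr[\tau(S_\ell)>\tau^*]\le q\zeta+\sqrt{mt/b}+2^{-q}.\qedhere
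\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lists}]
Let $n$ be the list size recorded in $\tau^*$. By Claim~\ref{claim:mono}, a triangle is good if its six faces have type $\tau^*$ and the six inclusions between consecutive levels are stable. By Claim~\ref{claim:plateau} and~\eqref{eq:zeta}, this fails with probability at most
\[
6\cdot2^{-q}+12\sqrt{mt/b}+6(m+q+1)\zeta .
\]
This is at most $\xi_i-3m^22^{-t}$, because $6\cdot2^{-q}+3m^22^{-t}\le4m^22^{-q}$ and $m+q+1\le mq\le mK/a_0$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:global}: From Consistent Lists to a Global Function}
\subsubsection{The Unique-Games instance}
Definition~\ref{def:cob} concerns lists of size exactly $m$, so we first pad ours. Choose $h_{n+1},\ldots,h_m\colon X(1)\to\bits$ independently and uniformly at random. For $u\in X(t)$, let $\widetilde L(u)$ consist of $L(u)$ in any order, followed by $h_{n+1}|_u,\ldots,h_m|_u$. Call $u$ \emph{regular} if $|L(u)|=n$ and $\widetilde L(u)$ has no repeated entry. A repetition has probability at most $m^22^{-t}$. So we can fix the functions $h_j$ in such a way that, with probability at least $1-\xi_i$, a random triangle is good and its three $t$-faces are regular.

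For $T\in X(3t)$, put $L'(T)=L(T)\cup\{h_{n+1}|_T,\ldots,h_m|_T\}$. Replace every $\widetilde L(u)$ or $L'(T)$ that does not consist of $m$ distinct strings by an arbitrary list that does. This is possible because $\xi_i\le c$ implies $2^t\ge m$.

Consider an edge $(u,v)$ such that $u$ and $v$ are regular and $L(u\cup v)$ restricts bijectively to both $L(u)$ and $L(v)$. Let $\pi(u,v)$ match $z|_v$ with $z|_u$ for each $z\in L(u\cup v)$, and let it fix the labels above $n$. On all other edges, let $\pi(u,v)$ be the identity. Every good triangle of regular faces is then consistent with respect to $\widetilde L$ and $L'$. So $\pi$ is $(1-\xi_i)$-strongly triangle consistent.

\subsubsection{Selecting one entry from each list}
Coboundary expansion gives $g\colon X(t)\to\Sym(m)$ such that $g(u)=\pi(u,v)g(v)$ with probability at least $1-c$. For each $u$, take the first label in the sequence $g(u)(1),g(u)(2),\ldots$ that lies in $[n]$, and let $x(u)$ be the entry of $\widetilde L(u)$ with that label. Then $x(u)\in L(u)$ for every regular $u$. Each $\pi(u,v)$ preserves $[n]$, so $x(u)$ and $x(v)$ are matched whenever $g(u)=\pi(u,v)g(v)$.

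With probability at least $1-2c$, a random triangle $(u,v,w)$ is consistent and $x(u)$ is matched with $x(v)$. In this event $x(u)$ has a unique extension in $L'(u\cup v\cup w)$, and the extension equals $x(v)$ on $v$. For each $R\in X(2t)$, fix the face $u$ that maximizes the probability of this event given $u$ and $v\cup w=R$. Let $y(R)$ be the restriction to $R$ of the extension of $x(u)$ in $L'(u\cup R)$, or an arbitrary string if there is no unique extension. Given $u$ and $R$, the face $v$ is a uniform $t$-subset of $R$. Hence
\begin{equation}\label{eq:99}
\Pr\big[y(S_{2t})|_{S_t}=x(S_t)\big]\ge1-2c .
\end{equation}

\subsubsection{Gluing the selected entries}
A random $t$-face is regular with probability at least $1-c$, so the next lemma completes the proof of Lemma~\ref{lem:global}. It is a form of the $99\%$ agreement theorem~\cite{DS14,DK17,KP26}. As in~\cite{KP26}, we apply expansion in each vertex link to a weighted indicator of the minority value. Our weight is a top singular vector, which we restrict to links in the manner of~\cite{Opp18}.

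\begin{lemma}\label{lem:glue}
If~\eqref{eq:99} holds, then some $f\colon X(1)\to\bits$ has $\Pr_{u\sim\mu_t}[f|_u=x(u)]>1/2$.
\end{lemma}
\begin{proof}
Write $(\{p\},u,R)=(S_1,S_t,S_{2t})$, and $\|Y\|=\E[Y^2]^{1/2}$ for a random variable $Y$. Let $\chi$ be the indicator of $y(R)|_u=x(u)$. Let $f(p)$ be the majority value of $x(u)(p)$ given $p$. Let $e$ and $e'$ be the indicators of $x(u)(p)\ne f(p)$ and of $y(R)(p)\ne f(p)$. Note that $\chi e=\chi e'$.

Consider the operator $(M\varphi)(R)=\E[\chi\,\varphi(u)\mid R]$. Its norm $\sigma$ satisfies $1\ge\sigma\ge\E[\chi]\ge1-2c$. Its entries are nonnegative, so it has a top singular vector $\varphi\ge0$ with $\|\varphi\|=1$. For $\psi=M\varphi$ we then have
\[
\|\psi\|=\sigma\qquad\text{and}\qquad\E[\chi\,\psi(R)\mid u]=\sigma^2\varphi(u).
\]

We bound the weighted error $\beta=\|e\varphi\|$ with the help of $\psi'=\E[\chi\varphi\mid p,R]$. First, apply Lemma~\ref{lem:var} to levels $1$ and $t$ of the complex of all subsets of $R$. Its link graphs are complete, so their second eigenvalues are negative. Averaging over $R$ gives
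\begin{equation}\label{eq:g1}
\|\psi'-\psi\|^2\le\frac{1.2}t\big(\|\chi\varphi\|^2-\|\psi\|^2\big)\le\frac{1.2(1-\sigma^2)}t\le\frac{4.8c}t .
\end{equation}
Second, $0\le e'\psi'=\E[\chi e\varphi\mid p,R]\le\E[e\varphi\mid p,R]$. Given $p$, we have $e=1$ with probability at most $1/2$. So Corollary~\ref{cor:half} gives
\begin{equation}\label{eq:g2}
\|e'\psi'\|^2\le0.8\,\beta^2 .
\end{equation}
Since $p$ and $R$ are independent given $u$, the singular vector equation together with~\eqref{eq:g1} and~\eqref{eq:g2} yields
\[
\sigma^2\beta^2=\E[e\varphi\,\chi\psi]=\E[e'\psi'\psi]\le\|e'\psi'\|^2+\|e'\psi'\|\,\|\psi-\psi'\|\le0.8\,\beta^2+\beta\sqrt{3.84\,c/t}.
\]
Here $\sigma^2-0.8\ge0.1996$ and $\sqrt{3.84c}<0.0196$, so $\beta\sqrt t\le0.1$.

Let $\cG=\{u:x(u)=f|_u\}$. For $u\notin\cG$ we have $\E[e\mid u]\ge1/t$, and hence $\|\varphi-\varphi1_\cG\|\le\beta\sqrt t\le0.1$. If $\mu(\cG)\le1/2$, then Corollary~\ref{cor:half} gives
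\[
\sigma=\|M\varphi\|\le\big\|\E[\varphi1_\cG\mid R]\big\|+\|\varphi-\varphi1_\cG\|\le\sqrt{0.8}+0.1<0.995 ,
\]
which contradicts $\sigma\ge1-2c$.
\end{proof}

\section{Proofs of Theorem~\ref{thm:main}(2) and Theorem~\ref{thm:refined}}
It remains to choose the levels in Theorem~\ref{thm:suf}. Decreasing $\xi$ weakens the hypothesis, so we may assume that $\xi\le c$, and likewise that $\xi(t)\le c$ for all $t$.

\subsection{Constant $\xi$}
Put
\[
q=\Big\lceil\log_2\frac{12m^2}\xi\Big\rceil,\qquad\Lambda=mq\Big\lceil\frac{36}\xi\Big\rceil^2,\qquad Q=\Lambda^{2m},\qquad\rho=\frac{\xi}{24(mQ)^3}\le\frac\delta5 .
\]
Given $a_0$, take $a_i=\Lambda^ia_0$ and $t_i=qa_i$, so that $K=Qa_0$. If $Qa_0\le s\le\rho k$, then each term of~\eqref{eq:xi} is at most $\xi/3$. In that case Theorem~\ref{thm:suf} applies to every weak $(m,Qa_0,\xi,c)$ UG coboundary expander with $d\ge5k/\delta$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
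Take $a_0=\lceil\ln(5m)/\eps\rceil$ and $r=Qa_0$. For $k\ge\max(r^2,\rho^{-2})$, the value $s=\lfloor\sqrt k\rfloor$ satisfies $Qa_0\le s\le\rho k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:refined}(2)]
Let $H=2Q\ln(5m)/\rho$. If $\rho k<Q$, then $H/k>1$ and there is nothing to prove. Otherwise take $s=\lfloor\rho k\rfloor$ and $a_0=\lfloor\rho k/Q\rfloor\ge\rho k/(2Q)$. Then $Qa_0\le s\le\rho k$ and $\ln(5m)/a_0\le H/k$.
\end{proof}

\subsection{Subexponential $\xi$}
\begin{proof}[Proof of Theorem~\ref{thm:refined}(1)]
Start from $a_0=\max(r_0,\lceil\ln(5m)/\eps\rceil)$. Given $a_i$, choose a multiple $t_i>a_i$ so large that the first term of~\eqref{eq:xi} is at most $\xi(t_i)/3$. This is possible because $\xi(t)=\exp(-o(t))$. Then choose $a_{i+1}>t_i$ so that the second term is at most $\xi(t_i)/3$. Set $r=K=a_{2m}$. For all large $k$, the third term is at most $\min_i\xi(t_i)/3$, and $K\le\lfloor\sqrt k\rfloor\le\delta k/5$. Thus $\xi_i\le\xi(t_i)$ for every $i$, and Theorem~\ref{thm:suf} applies.
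\end{proof}

\end{document}
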